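\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{Factorization by Lexicographic Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a monoid with a weakly positive preorder, e.g., a Dedekind-finite monoid preordered by divisibility. Assume that the divisors of each non-unit generate a submonoid that is finitely generated up to units. Cossu and Tringali proved that every non-unit is then a product of irreducibles; and that, if all irreducibles are atoms, it has only finitely many minimal factorizations up to equivalence. We give a short, self-contained proof of their theorem. Factorizations are obtained from one extremal choice: Write the element in terms of the generators, using the largest generator as few times as possible, then the next one as few times as possible, and so on. The resulting product is already a factorization into irreducibles. We also recover the companion results on strongly positive monoids and on left duo monoids, the latter under a weaker hypothesis.
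\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

The usual way to factor an element of a monoid is to split it until no piece can be split any further, with a chain condition ensuring that the process stops. Tringali \cite{Tr22} turned this into a general theorem on \emph{premonoids}, that is, monoids with a preorder, and later weakened the chain condition to an element-wise one \cite{Tr23}; see \cite{Co23} for a survey. Finite generation is a hypothesis of a different kind: Without commutativity, even a cancellative monoid on two generators may fail the ascending chain condition on principal two-sided ideals (ACCP) \cite[Example 4.8]{Tr22}. An element of a finitely generated monoid may also have arbitrarily long factorizations, which is why one counts only the \emph{minimal} ones, as proposed by Antoniou and Tringali \cite{AT21}.

The basic result in this setting is due to Cossu and Tringali \cite[Corollary 4.8 and Theorem 4.12]{CT23}. In their terminology, which is recalled in Sect.~\ref{sec:premonoids}, it says that \emph{a weakly l.f.g.u.~weakly positive monoid is factorable, and is moreover loft and FmF-atomic if its irreducibles are atoms}. We refer to this as the main theorem. Earlier versions for the divisibility preorder are in \cite{Tr20}, and related work on minimal factorizations and on factorizations into generators can be found in \cite{CT24} and \cite{GM25}.

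To our knowledge, the original proof is the only one available in this generality. It shows that irreducibles and factorizations are unaffected by passing to the submonoid generated by the divisors of an element \cite[Proposition 3.5]{CT23}. Inside that submonoid, it removes the units from a generating set \cite[Lemma 4.6]{CT23} and proves that a generating set of least size consists of irreducibles. The units of a premonoid need not be invertible, so one cannot conclude that an irreducible times a unit is irreducible, and a further argument by infinite descent is needed \cite[Theorem 4.7]{CT23}. Minimal factorizations are then counted by quoting Higman's lemma \cite[Theorems 4.10 and 4.11]{CT23}.

We optimize the expression of the element instead of the generating set. The generators can then be arbitrary (redundant, reducible, or units), and we never leave the original monoid. If the vector counting the generators in an expression is lexicographically least, then no factor is a unit and no factor splits, since either would lower the vector. This is the whole proof of existence. The same fact, applied to an atom, shows that the atom is a generator up to units, and what remains is a comparison of integer vectors.

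\subsection*{Plan of the paper.}
Sect.~\ref{sec:premonoids} contains the definitions. In Sect.~\ref{sec:main} we
\begin{enumerate*}[label=\textup{(\roman*)}]
\item construct factorizations (Lemma \ref{lem:lex}),
\item count minimal words (Lemma \ref{lem:count}), and
\item deduce the main theorem (Theorem \ref{thm:main}).
\end{enumerate*}
These three steps use no outside result, and the proof of the main theorem ends with them. The rest of that section recovers the sharper statement \cite[Theorem 4.7]{CT23} on monoids that are finitely generated up to units (Corollary \ref{cor:fgu}) and examines the hypotheses. In Sect.~\ref{sec:classical} we treat strongly positive monoids (Corollary \ref{cor:FF}) and then return to divisibility (Corollary \ref{cor:dedekind} and Theorem \ref{thm:duo}).

Several ingredients are borrowed. That splitting a generator brings in only smaller generators is observed in the proof of \cite[Theorem 4.7]{CT23}; merging a unit with a neighbouring factor is the idea of \cite[Lemma 4.6]{CT23}; and atoms are located as in \cite[Remark 4.9(2)]{CT23}. The lexicographic comparison of multiplicities is a special case of the multiset ordering of Dershowitz and Manna \cite{DM79}. Lemma \ref{lem:count} is Dickson's lemma \cite{Di13} with its standard proof, and it is already noted after \cite[Theorem 4.11]{CT23} that Dickson's lemma can replace Higman's at that point. Our contribution is the extremal argument of Lemma \ref{lem:lex}, which makes the preparatory reductions and the separate descent unnecessary.

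\section{Premonoids and their factorizations}
\label{sec:premonoids}

We follow the terminology of \cite{CT23}. A \evid{premonoid} is a pair $\mathcal H = (H, \preceq)$, where $H$ is a multiplicative monoid with identity $1$ and $\preceq$ is a reflexive and transitive relation on $H$. We call $x$ and $y$ \evid{equivalent}, and write $x \approx y$, if $x \preceq y \preceq x$; and we write $x \prec y$ if $x \preceq y$ and $y \not\preceq x$. An element $y$ is a \evid{divisor} of $x$, in symbols $y \mid x$, if $x \in HyH$. The submonoid generated by $X \subseteq H$ is $\langle X \rangle$, and $\mathbb N$ is the set of non-negative integers.

A \evid{unit} of $\mathcal H$ is an element equivalent to $1$ (it need not be invertible), and $U$ will always be the set of units. A non-unit $p$ is an \evid{atom} if it is not a product of two non-units, and is \evid{irreducible} if it is not a product of two non-units $b, c \prec p$. So every atom is irreducible.

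\begin{definition}\label{def:hypotheses}
(1) $\mathcal H$ is a \evid{weakly positive monoid} if $uyv \preceq y \preceq pyq$ for all $y, p, q \in H$ and $u, v \in U$.

(2) $\mathcal H$ is \evid{f.g.u.}~(finitely generated up to units) if $H = \langle UAU \rangle$ for a finite set $A \subseteq H$. It is \evid{weakly l.f.g.u.}~(resp., \evid{l.f.g.u.}) if, for each non-unit $x$, the submonoid generated by the divisors of $x$ (resp., the least submonoid that contains $x$ and is closed under taking divisors) is f.g.u.~under the restriction of $\preceq$.
\end{definition}

\begin{remarks}\label{rem:basic}
(1) It is immediate from the definition that, in a weakly positive monoid,
\begin{equation}\label{eq:wp}
y \mid z \text{ implies } y \preceq z,
\qquad\text{and}\qquad
uyv \approx y \text{ for all } u, v \in U.
\end{equation}
Taking $y = 1$ shows that $1 \prec z$ for every non-unit $z$, and that a product of units is a unit.

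(2) Say that a set $A \subseteq H$ \evid{covers} $x$ if every divisor of $x$ belongs to $\langle UAU \rangle$. Then $A$ also covers each divisor of $x$. The units of a submonoid under the restricted preorder are units of $\mathcal H$, so in a weakly l.f.g.u.~premonoid every non-unit is covered by a finite set. This is all we use of the hypothesis.

(3) Conversely, suppose that a finite set $A$ covers $x$, and let $K$ be generated by the divisors of $x$. When a divisor of $x$ is written as a product of elements $uav$ with $u, v \in U$ and $a \in A$, each of $u$, $a$, $v$ divides $x$ and hence lies in $K$. So $K$ is f.g.u. In particular, f.g.u.~and l.f.g.u.~premonoids are weakly l.f.g.u.
\end{remarks}

A \evid{word} is a finite sequence of elements of $H$, its \evid{letters}; it is a \evid{$B$-word} if its letters lie in $B \subseteq H$. For words $\mathfrak a = a_1 \ast \cdots \ast a_m$ and $\mathfrak b = b_1 \ast \cdots \ast b_n$, we write $\mathfrak a \sqsubseteq \mathfrak b$ if there is an injection $\sigma \colon \{1, \ldots, m\} \to \{1, \ldots, n\}$ with $a_i \approx b_{\sigma(i)}$ for all $i$. The words are \evid{equivalent} if $\mathfrak a \sqsubseteq \mathfrak b \sqsubseteq \mathfrak a$. A member $\mathfrak b$ of a set $W$ of words is \evid{minimal} in $W$ if every $\mathfrak a \in W$ with $\mathfrak a \sqsubseteq \mathfrak b$ is equivalent to $\mathfrak b$.

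\begin{definition}\label{def:conclusions}
(1) A \evid{factorization} of $x$ is a word whose letters are irreducible and have product $x$. We denote the set of these words by $\mathcal Z(x)$ and call its minimal members the \evid{minimal factorizations} of $x$.

(2) $\mathcal H$ is \evid{factorable} if every non-unit has a factorization. It is \evid{loft} (locally of finite type) if each non-unit $x$ admits a finite set $B$ of irreducibles such that all words in $\mathcal Z(x)$ are equivalent to $B$-words.

(3) $\mathcal H$ is \evid{FF-atomic} (resp., \evid{FmF-atomic}) if, for each non-unit $x$, the factorizations (resp., minimal factorizations) of $x$ whose letters are atoms form a finite, non-zero number of equivalence classes.
\end{definition}

\section{Existence and finiteness of factorizations}
\label{sec:main}

We begin with the construction of factorizations.

\begin{lemma}\label{lem:lex}
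In a weakly positive monoid, a non-unit $x$ that is covered by a finite set $A$ is a product of irreducibles belonging to $UAU$.
\end{lemma}

\begin{proof}
List the elements of $A$ as $a_1, \ldots, a_k$ by repeatedly removing a $\preceq$-maximal one, so that $a_j \prec a_i$ implies $j > i$. Every divisor of $x$ has an \emph{expression}
\[
g_1 \cdots g_n, \qquad \text{where } g_t = u_t a_{i_t} v_t \text{ and } u_t, v_t \in U.
\]
The \emph{weight} of the expression is $(m_1, \ldots, m_k)$, where $m_i$ is the number of indices $t$ with $i_t = i$. Choose an expression $g_1 \cdots g_n$ of $x$ with lexicographically least weight: Minimize $m_1$, then $m_2$, and so on. We claim that each $g_t$ is irreducible. Put $i := i_t$.

If $g_t$ is a unit, then $n \ge 2$, and we can absorb $g_t$ into the adjacent unit $v_{t-1}$ or $u_{t+1}$. This lowers $m_i$ and changes no other entry of the weight, contrary to our choice.

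If $g_t = bc$ with $b, c \prec g_t$, replace $g_t$ by an expression of $b$ followed by an expression of $c$ (both divide $x$). By \eqref{eq:wp}, every $a_j$ so introduced satisfies $a_j \preceq b$ or $a_j \preceq c$, hence $a_j \prec g_t \approx a_i$, and hence $j > i$. So $m_i$ drops while $m_1, \ldots, m_{i-1}$ stay the same, again contrary to our choice.
\end{proof}

The second lemma holds in any premonoid.

\begin{lemma}\label{lem:count}
Let $W$ be a non-empty set of words whose letters all lie in finitely many equivalence classes $C_1, \ldots, C_d$ of $H$. Then $W$ has at least one minimal word, and only finitely many up to equivalence.
\end{lemma}

\begin{proof}
For $\mathfrak a \in W$, let $\nu_i(\mathfrak a)$ count the letters of $\mathfrak a$ in $C_i$. Then $\mathfrak a \sqsubseteq \mathfrak b$ if and only if $\nu_i(\mathfrak a) \le \nu_i(\mathfrak b)$ for all $i$. In particular, a shortest word of $W$ is minimal.

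Suppose that $\mathfrak a_1, \mathfrak a_2, \ldots$ are pairwise inequivalent minimal words. Every infinite sequence in $\mathbb N$ has a non-decreasing subsequence: Take a least term, then a least term among the later ones, and so on. Passing to a subsequence $d$ times, we may assume that all the $\nu_i$ are non-decreasing along $\mathfrak a_1, \mathfrak a_2, \ldots$ Then $\mathfrak a_1 \sqsubseteq \mathfrak a_2$, contradicting the minimality of $\mathfrak a_2$.
\end{proof}

\begin{theorem}[{\cite[Corollary 4.8 and Theorem 4.12]{CT23}}]\label{thm:main}
Let $\mathcal H$ be a weakly l.f.g.u.~weakly positive monoid. Then $\mathcal H$ is factorable. If every irreducible is an atom, then $\mathcal H$ is also loft and FmF-atomic.
\end{theorem}

\begin{proof}
Let $x$ be a non-unit and $A$ be a finite set covering $x$. By Lemma \ref{lem:lex}, $\mathcal Z(x)$ is non-empty.

Assume now that irreducibles are atoms, and let $p$ be an irreducible divisor of $x$. Since $A$ covers $p$, Lemma \ref{lem:lex} gives $p = g_1 \cdots g_n$ with non-units $g_t \in UAU$. If $n \ge 2$, then $1 \prec g_2 \preceq g_2 \cdots g_n$, and the atom $p$ is a product of two non-units. So $n = 1$, and $p$ is equivalent to an element of $A$ by \eqref{eq:wp}.

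Thus the irreducible divisors of $x$ fall into at most $|A|$ equivalence classes. Picking one of these divisors from each class, we obtain a finite set $B$ of irreducibles such that every word in $\mathcal Z(x)$ is equivalent to a $B$-word. Hence $\mathcal H$ is loft, and Lemma \ref{lem:count} with $W = \mathcal Z(x)$ shows that it is FmF-atomic.
\end{proof}

This completes the proof of the main theorem. The existence of an irreducible generating set, with which the argument in \cite{CT23} starts, now comes out as a consequence.

\begin{corollary}[{\cite[Theorem 4.7]{CT23}}]\label{cor:fgu}
An f.g.u.~weakly positive monoid has a finite set $B$ of irreducibles such that every non-unit is a product of irreducibles belonging to $UBU$.
\end{corollary}

\begin{proof}
Let $H = \langle UAU \rangle$ with $A$ finite. Factor each non-unit of $A$ by Lemma \ref{lem:lex}, and let $B$ be the finite set of irreducibles used. Then $UBU \cup U$ generates $H$, so $B \cup \{1\}$ covers every element. By Lemma \ref{lem:lex}, each non-unit is a product of irreducibles in $UBU \cup U$, and no irreducible lies in $U$.
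\end{proof}

\begin{remarks}\label{rem:complements}
(1) Let $x$ be a non-unit of an arbitrary loft premonoid. The letters of the words in $\mathcal Z(x)$ lie in finitely many classes, so $x$ has finitely many minimal factorizations up to equivalence, by Lemma \ref{lem:count}. Moreover, the class of a word $\mathfrak a \in \mathcal Z(x)$ determines and is determined by the numbers $\nu_i(\mathfrak a)$, whose sum is the length of $\mathfrak a$. Hence the factorizations (resp., minimal factorizations) of $x$ have bounded length if and only if they are finitely many up to equivalence. This gives \cite[Theorem 4.11]{CT23}.

(2) Following \cite{Tr23}, call a non-unit $p$ \evid{irreducible of degree $\infty$} if it is not a product of any number of non-units $\prec p$. For these building blocks, Theorem \ref{thm:main} needs no assumption on atoms. Indeed, the proof of Lemma \ref{lem:lex} is unchanged if $bc$ is replaced by a longer product, so the factors it yields have degree $\infty$. If $p \mid x$ is irreducible of degree $\infty$ and $p = g_1 \cdots g_n$ as in that lemma, then $g_t \preceq p$ for all $t$, and these inequalities cannot all be strict. So $p$ is equivalent to an element of $A$. By Lemma \ref{lem:count}, the set of factorizations of $x$ into irreducibles of degree $\infty$ has a finite, non-zero number of minimal words up to equivalence.
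\end{remarks}

The first example below shows that, for ordinary irreducibles, the assumption on atoms cannot be omitted. The second shows that the main theorem contains Dickson's lemma, so that the counting step asks for no more than the statement itself.

\begin{examples}\label{exa:sharp}
(1) Extend the addition of $\mathbb N$ to a commutative monoid $H = \mathbb N \cup \{b, \infty\}$ with identity $0$ by setting $b + y = \infty + y = \infty$ for all $y \ne 0$. Let $\phi(n)$ be the number of binary digits of an integer $n \ge 1$, put $\phi(0) := 0$, $\phi(b) := 1$, and $\phi(\infty) := \infty$, and let $y \preceq z$ mean $\phi(y) \le \phi(z)$. This is a weakly positive monoid generated by the integer $1$ and by $b$, and $0$ is its only unit. For $k \ge 1$, the integer $2^k - 1$ is irreducible, since of two integers in $\mathbb N$ with this sum, one has $k$ digits. As $\infty = b + b$ is not irreducible, the words $(2^k - 1) \ast b$ are minimal factorizations of $\infty$. They are pairwise inequivalent, and the premonoid is not loft.

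(2) Let $S$ be a non-empty antichain of non-zero vectors in $\mathbb N^k$, ordered componentwise. Let $H$ be obtained from $(\mathbb N^k, +)$ by collapsing the ideal $\{2s + v : s \in S,\ v \in \mathbb N^k\}$ to a point $\infty$. Under divisibility, $H$ is a finitely generated weakly positive monoid. The standard basis vectors $e_i$ are atoms, and every other non-zero element is a sum of two strictly smaller non-zero elements (for $\infty$, use $e_i + (2s - e_i)$ with $s \in S$ and $s_i \ge 1$). So Theorem \ref{thm:main} applies. The classes of minimal factorizations of $\infty$ correspond to the vectors $2s$ with $s \in S$, and therefore $S$ is finite.
\end{examples}

\section{Positive monoids and divisibility}
\label{sec:classical}

We conclude with the companion results of \cite{CT23}. A premonoid $(H, \preceq)$ is a \evid{positive monoid} if $1 \preceq y$ for all $y$, and $y \preceq z$ implies $pyq \preceq pzq$ for all $p, q \in H$. It is \evid{strongly positive} if, in addition, $y \prec z$ implies $pyq \prec pzq$. In a positive monoid, inequalities can be multiplied term by term. Hence the monoid is weakly positive, and replacing the factors of a product by equivalent ones gives an equivalent product.

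The next lemma is due to Higman \cite{Hi52}. We include a proof to keep the paper self-contained, and claim no novelty for it. It imitates the maximal-counterexample argument by which I.\,S.~Cohen \cite{Co50} showed that a commutative ring whose prime ideals are finitely generated is noetherian.

\begin{lemma}\label{lem:higman}
Let $(M, \preceq)$ be a positive monoid generated by a finite set $A$. For every infinite sequence $x_1, x_2, \ldots$ in $M$, there are $i < j$ with $x_i \preceq x_j$.
\end{lemma}

\begin{proof}
For $F \subseteq M$, put $\up F := \{y \in M : f \preceq y \text{ for some } f \in F\}$. Call $I \subseteq M$ an \emph{upset} if $I = \up I$, and \emph{finitely based} if $I = \up F$ for a finite set $F$. It is enough to prove that every upset is finitely based, for then $\up\{x_1, x_2, \ldots\} = \up\{x_1, \ldots, x_n\}$ for some $n$, and we can take $j = n + 1$.

Suppose otherwise. If the union of a non-empty chain of upsets is finitely based, then it equals a member of the chain. So, by Zorn's lemma, there is an upset $I$ maximal among those that are not finitely based. Since $\up\{1\} = M$, we have $1 \notin I$. For $a \in A$, the set $I_a := \{y \in M : ya \in I\}$ is an upset containing $I$. Whenever $I_a \ne I$, choose a finite set $F_a$ with $I_a = \up F_a$. The union $F$ of the corresponding sets $F_a a$ is a finite subset of $I$.

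Given $z \in I$, write $z$ as a product of elements of $A$, and let $ya$ (with $a \in A$ its last factor) be the shortest initial part of this product that lies in $I$. Then $y \in I_a$ and $y \notin I$, so $f \preceq y$ for some $f \in F_a$, and $fa \preceq ya \preceq z$. Hence $I = \up F$, a contradiction.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.13]{CT23}}]\label{cor:FF}
If a strongly positive monoid is weakly l.f.g.u., then it is FF-atomic.
\end{corollary}

\begin{proof}
Inserting a non-unit $c$ into a product makes the product strictly larger, since $1 \prec c$ gives $pq \prec pcq$. In particular, $b, c \prec bc$ for all non-units $b$ and $c$, so irreducibles are atoms.

Let $x$ be a non-unit. By Theorem \ref{thm:main}, $\mathcal Z(x)$ is non-empty, and there is a finite set $B$ of atoms such that each letter of each factorization of $x$ is equivalent to an element of $B$. Replacing the letters accordingly turns a factorization of $x$ into an equivalent $B$-word with product $\approx x$. So it suffices to show that only finitely many $B$-words have product $\approx x$.

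Under concatenation, the $B$-words form a finitely generated monoid. It is positive for the order in which $\mathfrak a \le \mathfrak b$ means that $\mathfrak b$ arises from $\mathfrak a$ by inserting zero or more letters. If infinitely many $B$-words had product $\approx x$, Lemma \ref{lem:higman} would give two distinct ones with $\mathfrak a \le \mathfrak b$. The product of $\mathfrak b$ would be strictly larger than that of $\mathfrak a$, which is absurd.
\end{proof}

From now on the preorder is divisibility, and the terms of Definitions \ref{def:hypotheses} and \ref{def:conclusions}, when applied to a monoid $H$, refer to $(H, \mid)$. Recall that $H$ is \evid{Dedekind-finite} if a product is invertible only when its factors are, and \evid{left duo} if $aH \subseteq Ha$ for all $a \in H$.

\begin{corollary}[{\cite[Theorem 5.1]{CT23}}]\label{cor:dedekind}
Let $H$ be a Dedekind-finite, weakly l.f.g.u.~monoid. Then $H$ is factorable, and it is FmF-atomic provided that its irreducibles are atoms.
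\end{corollary}

\begin{proof}
The units of $(H, \mid)$ are the divisors of $1$, and by Dedekind-finiteness these are the invertible elements. So atoms have their ordinary meaning, and $uyv \mid y \mid pyq$ for all $y, p, q \in H$ and all units $u, v$. Thus Theorem \ref{thm:main} applies.
\end{proof}

The last result extends \cite[Theorem 5.8]{CT23} from l.f.g.u.~to weakly l.f.g.u.~monoids. The idea of applying Higman's lemma to it comes from there.

\begin{theorem}\label{thm:duo}
If a left duo monoid $H$ is weakly l.f.g.u., then it satisfies the ACCP.
\end{theorem}

\begin{proof}
If $y \mid z$, then $z \in HyH = Hy$ and hence $pzq \in pHyq \subseteq Hpyq$. So $(H, \mid)$ is a positive monoid. Suppose that $Hx_1H \subsetneq Hx_2H \subsetneq \cdots$. Then $x_1$ does not divide $1$, so it is covered by a finite set $A$, and each $x_i$ lies in $\langle UAU \rangle$ because it divides $x_1$. Deleting the factors from $U$, we see that $x_i$ is equivalent to an element of $\langle A \rangle$. Lemma \ref{lem:higman}, applied to $\langle A \rangle$ with the restriction of the divisibility preorder of $H$, gives $i < j$ with $x_i \mid x_j$. This means that $Hx_jH \subseteq Hx_iH$, a contradiction.
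\end{proof}

\end{document}
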